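\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Polynomial algorithms for maxmin and minmax envy-free rent division with general preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Velez showed that maxmin and minmax envy-free rent divisions can be computed in time $n^{k+O(1)}$ when $n$ agents have soft budgets whose penalty rates come from a set of size $k$. We remove the restrictions on preferences. For arbitrary continuous utilities that decrease in rent, accessed by evaluating them and their inverses, we compute the optimal allocation with a prescribed objective value exactly, in time polynomial in $n$ alone. For a prescribed total rent this gives a strongly polynomial algorithm for all piece-wise linear utilities. For general utilities it gives rents within $\varepsilon$ of the optimal ones in time proportional to $\log(1/\varepsilon)$, which is the best possible dependence on $\varepsilon$. In contrast, maximizing total utility among envy-free allocations is NP-hard even with soft budgets.
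\end{abstract}

\section{Introduction}

\subsection{Overview of the problem}

A group of roommates must decide who takes each room of a house and how much of the rent each room carries. The outcome is envy-free if nobody would exchange her room and its rent for someone else's. Such outcomes exist for very general preferences \cite{ADG}. There are usually many of them, and a standard way to choose one is to maximize the utility of the worst-off agent. With quasi-linear preferences this can be done in polynomial time \cite{Gal}.

Quasi-linearity assumes that every dollar of rent hurts equally, which fails for an agent with a budget \cite{PVY}. Arunachaleswaran, Barman, and Rathi \cite{ABR} therefore studied piece-wise linear utilities. They gave an approximation scheme polynomial in $1/\varepsilon$ and an exact algorithm for a fixed number of distinct slopes. They also placed the exact problem in $\mathrm{PPAD}\cap\mathrm{PLS}$ and listed it among those with no known polynomial algorithm. Velez \cite{Velez} showed how to optimize within the envy-free set. His main theorem computes the maxmin and minmax selections, in utility or in rent, when each agent has a soft budget and the penalty for exceeding it takes one of $k$ fixed values. The running time is $n^{k+O(1)}$.

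We ask whether these selections can be computed efficiently with no bound on the number of slopes, and indeed without piece-wise linearity.

\subsection{Our contribution}

The answer is yes (Theorem~\ref{th:main}). For every selection covered by \cite{Velez} we obtain the following.
\begin{itemize}
\item For arbitrary continuous utilities, the optimal allocation with a given objective value is computed \emph{exactly} in $O(n^{12}\log n)$ operations. The bound involves no slopes, no number of pieces, and no precision parameter. A special case is the least envy-free price vector above given reserve prices.
\item For arbitrary piece-wise linear utilities and a given total rent, an optimal allocation is computed exactly in strongly polynomial time.
\item For arbitrary continuous utilities and a given total rent, the optimal rents are found to within $\varepsilon$ in time polynomial in $n$ and linear in $\log(1/\varepsilon)$.
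\end{itemize}
Three complementary results mark the limits. The path-following method of \cite{ABR,Velez} cannot be polynomial when $k$ is unbounded (Proposition~\ref{pr:path}). The factor $\log(1/\varepsilon)$ is necessary (Proposition~\ref{pr:query}). Unless $\mathrm P=\mathrm{NP}$, the results do not extend to all linear objectives, as they do in the quasi-linear case (Proposition~\ref{pr:hard}).

\subsection{Significance for CS and Economics}

Envy-free rents are equilibrium prices of a unit-demand market with income effects \cite{DG}, and the closest results outside rent division concern the least such prices.

For general continuous utilities, Aziz \cite[Corollary 2]{Aziz} recently showed that polynomially many oracle queries determine the least equilibrium prices exactly. That result bounds the number of queries. Part~1 of our theorem bounds the running time as well. We make no claim to improve his query count.

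For piece-wise linear utilities, D\"utting, Henzinger, and Weber \cite{DHW} and Balkanski, En, and Faenza \cite{BEF} state polynomial bounds for ascending auctions that compute the least prices. The latter paper traces such a bound to Alkan \cite{Alkan}, whereas \cite{ABR} regards the exact problem as unresolved. We have not verified these bounds and do not use them. They work from the explicit list of linear pieces and do not cover general utilities. A routine of that kind could replace ours in the piece-wise linear case. A reader who relies on them should therefore see the advance in parts~1 and~3 of Theorem~\ref{th:main}, and in the polylogarithmic dependence on the number of pieces in part~2.

\section{Model}\label{sec:model}

There is a set $N$ of $n\geq2$ agents and a set $A$ of $n$ rooms. Agent $i$ has utility $u_i(x,a)$ from paying $x\in\R$ for room $a$. We assume only that each $u_i(\cdot,a)$ is a continuous, strictly decreasing bijection of $\R$. Writing $x^+:=\max\{x,0\}$, the \emph{soft budget} utilities of \cite{Velez} are
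\[u_i(x,a)=v^i_a-x-\rho_i(x-b_i)^+,\qquad b_i,\rho_i\geq0 .\]

An \emph{allocation} $(r,\sigma)$ consists of rents $r\in\R^A$ and a bijection $\sigma:N\to A$. Its \emph{total rent} is $\sum_a r_a$. It is \emph{envy-free} if $u_i(r_{\sigma(i)},\sigma(i))\geq u_i(r_a,a)$ for all $i$ and $a$. Its \emph{levels} are the numbers
\[y_i:=u_i(r_{\sigma(i)},\sigma(i))\quad(i\in N),\qquad y_a:=-r_a\quad(a\in A).\]

An objective is given by a non-empty set $J\subseteq N\cup A$ and increasing bijections $f_v:\R\to\R$, $v\in J$. For a total rent $m$, the \emph{maxmin problem} is to maximize $\min_{v\in J}f_v(y_v)$ over the envy-free allocations with that total. The \emph{minmax problem} is to minimize $\max_{v\in J}f_v(y_v)$. Taking $J\subseteq N$ gives the two utility selections in \cite[Theorem 1]{Velez}. Taking $J\subseteq A$ and $f_a(\xi)=-h_a(-\xi)$, with $h_a$ increasing, gives the two rent selections: the maxmin problem then minimizes $\max_{a\in J}h_a(r_a)$, and the minmax problem maximizes $\min_{a\in J}h_a(r_a)$.

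We consider two forms of input. In the \emph{oracle model}, evaluating $u_i(\cdot,a)$, $f_v$, or the inverse of one of these counts as one operation, as does a comparison or an arithmetic operation. In the \emph{piece-wise linear model}, each of these functions is given by an ordered list of at most $P$ linear pieces with rational coefficients and breakpoints, and $m$ is rational.

\section{Results}

\subsection{The main result}

\begin{theorem}\label{th:main}
In both the maxmin and the minmax problem, all solutions for a total rent $m$ have the same rent vector $r^*$. Moreover:
\begin{enumerate}
\item Let $t\in\R$. Among the envy-free allocations, of any total rent, with $\min_{v\in J}f_v(y_v)\geq t$, one has the highest rent in every room. Among those with $\max_{v\in J}f_v(y_v)\leq t$, one has the lowest rent in every room. Each has value $t$ and is optimal for its own total rent. In the oracle model each can be computed exactly in $O(n^{12}\log n)$ operations.
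\item In the piece-wise linear model, a solution for total rent $m$ can be computed exactly with $O(n^{24}\log^2(nP))$ arithmetic operations and comparisons, on numbers whose length is polynomial in that of the input.
\item In the oracle model, let $\varepsilon>0$ and $B\geq2\varepsilon$ be given with $\|r^*\|_\infty\leq B$. In $O(n^{13}\log n\,\log(B/\varepsilon))$ operations one can compute two envy-free allocations, each optimal for its own total rent, whose rents satisfy $\underline r\leq r^*\leq\overline r$ and $\|\overline r-\underline r\|_\infty\leq\varepsilon$.
\end{enumerate}
\end{theorem}

Part~2 contains Velez's theorem, with $P=2$ and an exponent that does not depend on $k$. In part~1, the choice $J=A$, $f_a(\xi)=\xi+p_a$, $t=0$ yields the least envy-free rents above the reserve prices $p_a$. Markets with outside options reduce to this case by adding dummy agents and rooms, as in \cite{Aziz}.

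The algorithm keeps, for each agent and room, a monotone integer-valued \emph{score} defined on all real levels. One level is known in advance, and its score is a step at that level whose height grows by one in each round. The other scores adjust by a local averaging rule. We prove that each of them develops a large jump exactly at the level we seek. A monotone integer function with a small range has few jumps, so the whole process can be simulated in polynomial time.

Several ingredients are classical. Lemma~\ref{lm:chain}(a) is a form of the decomposition lemma of \cite{DG,ADG}. Perturbing demands to make a flow problem non-degenerate is standard \cite{Cunningham}. The averaging rule is a relaxation step for flows with quadratic costs \cite{BHT}, and its stability comes from an observation of Crandall and Tartar \cite{CT}. Storing a monotone function by its few thresholds is familiar from approximate counting \cite{SVV}. Part~2 uses Megiddo's parametric search \cite{Megiddo}. What we add is the use of scores on all levels at once, and the estimate that locates their jumps (Lemma~\ref{lm:jump}).

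We first restate the problem on a network. We then explain why the earlier method cannot be repaired, and finally present the algorithm.

\subsection{The network of rents and utilities}

A \emph{network} has a set $V$ of $\nu$ nodes, a set $E$ of arcs between distinct nodes, an increasing bijection $g_e:\R\to\R$ for each arc, and integer \emph{demands} $(d_v)_{v\in V}$. We write $d(X):=\sum_{v\in X}d_v$. A \emph{flow} is a vector $x\in\R_+^E$ whose inflow minus outflow at each node $v$ equals $d_v$.

\begin{definition}
A vector $y\in\R^V$ is \emph{feasible} if $y_w\geq g_e(y_v)$ for every arc $e=(v,w)$. An arc is \emph{tight} at $y$ if equality holds. A feasible $y$ is \emph{balanced} if some flow uses only arcs tight at $y$.
\end{definition}

\begin{definition}
A network is \emph{admissible} if (i) $d(X)\neq0$ whenever $\emptyset\neq X\subsetneq V$; (ii) it comes with an integer flow $x^0$; (iii) every flow has $\sum_ex_e^2\leq\nu^3$; and (iv) each node meets at most $\nu$ arcs.
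\end{definition}

The \emph{mirror} of a network is obtained by reversing every arc, replacing $g_e$ by $\xi\mapsto-g_e^{-1}(-\xi)$, and replacing $d$ by $-d$. It has the same flows. A vector $y$ is balanced in a network if and only if $-y$ is balanced in its mirror.

\begin{lemma}\label{lm:chain}
In an admissible network the following hold.
\begin{enumerate}
\item[(a)] Let $y,y'$ be feasible and $X:=\{v:y_v>y'_v\}$. No arc tight at $y$ enters $X$, and no arc tight at $y'$ leaves $X$.
\item[(b)] Of two distinct balanced vectors, one is strictly larger in every coordinate.
\item[(c)] For each $s\in V$ and $t\in\R$, exactly one balanced vector has $y_s=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=(v,w)$. If $e$ is tight at $y$ and $w\in X$, then $g_e(y_v)=y_w>y'_w\geq g_e(y'_v)$, so $v\in X$. If $e$ is tight at $y'$ and $v\in X$, then $y_w\geq g_e(y_v)>g_e(y'_v)=y'_w$, so $w\in X$. This proves (a).

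If both vectors are balanced, their flows give $d(X)\leq0$ and $d(X)\geq0$. Hence $X$ is empty or equals $V$. The same holds with $y$ and $y'$ exchanged, which proves (b) and the uniqueness in (c). Existence is a fixed point argument, given in the Appendix.
\end{proof}

We now define the networks for our two problems. Let $V:=N\cup A\cup\{o\}$, so $\nu=2n+1$. The extra node $o$ carries the objective value. For each room $a$ and agent $i$ there is an arc $(a,i)$ with map $\xi\mapsto u_i(-\xi,a)$. The remaining data are as follows.
\[
\begin{array}{l|lccc}
 &\text{arc for each }v\in J& d_i\ (i\in N)& d_a\ (a\in A)& d_o\\ \hline
\text{maxmin}&(o,v)\text{ with map }f_v^{-1}&\nu+1&-(\nu-1)&-2n\\
\text{minmax}&(v,o)\text{ with map }f_v&\nu-1&-(\nu+1)&2n
\end{array}
\]
Call a vector in $\R^{N\cup A}$ \emph{envy-free} if it satisfies the constraints of all room--agent arcs and the tight ones contain a perfect matching. These vectors are exactly the levels of envy-free allocations. The definition treats rooms and agents symmetrically. Moreover, the mirror of a minmax network is a maxmin network with rooms and agents exchanged. It therefore suffices to prove the next lemma for maxmin.

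\begin{lemma}\label{lm:opt}
Both networks are admissible. If $y$ is balanced, its restriction to $N\cup A$ is envy-free and has objective value $y_o$. In the maxmin network, every envy-free $y'$ with value at least $y_o$ satisfies $y'\geq y$ on $N\cup A$. In the minmax network, every envy-free $y'$ with value at most $y_o$ satisfies $y'\leq y$ on $N\cup A$.
\end{lemma}

\begin{proof}
Every demand is congruent to $1$ modulo $\nu$, which gives (i). For (ii), send $2n$ units from $o$ to one node of $J$. This leaves non-negative supplies at rooms and non-negative demands at agents, with equal totals, and we route them greedily along the room--agent arcs. In any flow the arcs into an agent carry $\nu+1$ units in total, and the arcs out of $o$ carry $2n$. Thus $\sum_e x_e^2\leq n(\nu+1)^2+4n^2\leq\nu^3$, which is (iii). Condition (iv) is immediate.

Let $y$ be balanced. Take a set $R$ of rooms, and let $I$ be the set of agents joined to $R$ by tight arcs. No tight arc leaves $R\cup I$, so $(\nu+1)|I|-(\nu-1)|R|\geq0$. Hence $|I|\geq|R|-|R|/(n+1)>|R|-1$, and Hall's theorem gives a perfect matching of tight arcs. Some arc out of $o$ carries flow and is therefore tight, so $\min_{v\in J}f_v(y_v)=y_o$.

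Let $y'$ be envy-free with value at least $y_o$. Setting $y'_o:=y_o$ makes it feasible. Let $X:=\{v:y_v>y'_v\}$, which excludes $o$. By Lemma~\ref{lm:chain}(a), $d(X)\leq0$, and each room in $X$ is matched at $y'$ to an agent in $X$. So $X$ has at least as many agents as rooms. This forces $d(X)>0$ unless $X$ is empty.
\end{proof}

\subsection{The cost of following the envy-free path}

The algorithms of \cite{ABR,Velez} start from a high total rent and lower it gradually. Each step moves through envy-free allocations that share one assignment. The number of steps is thus at least the number of assignments needed to cover the range of total rents. The next result, proved in the Appendix, shows that this number can be superpolynomial.

\begin{proposition}\label{pr:path}
For infinitely many $n$ there are soft budget utilities, with a common budget, and $n^{\Omega(\log n)}$ total rents such that no assignment is part of an envy-free allocation for two of these totals.
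\end{proposition}

A polynomial algorithm must therefore skip almost all of the path.

\subsection{Searching all levels at once}

Fix an admissible network, an \emph{anchor} $s\in V$, and $t\in\R$. We seek the balanced vector with $y_s=t$. Let
\[K:=4\nu^2,\qquad M:=42\nu^5 .\]
Given scores $\varphi_v:\R\to\R$, $v\in V$, define the \emph{pressure} on an arc $e=(v,w)$ at level $\xi$ by
\[z_e(\xi):=Kx^0_e+\varphi_w(g_e(\xi))-\varphi_v(\xi).\]
We think of $z_e(\xi)^+$ as a current from level $\xi$ of $v$ to level $g_e(\xi)$ of $w$. The net current into level $\xi$ of $v$ is
\[I_v(\xi):=\sum_{e\text{ into }v}z_e\big(g_e^{-1}(\xi)\big)^+-\sum_{e\text{ out of }v}z_e(\xi)^+ .\]
If all scores equal the same constant, then $I_v=Kd_v$ everywhere. Algorithm~\ref{alg} keeps this equation nearly true away from the anchor while it raises a step at the anchor.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
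\Input{an admissible network, $s\in V$, and $t\in\R$}
\Output{the balanced vector with $y_s=t$}
Let $\varphi^0_v:=0$ for each $v\in V$\;
\For{$k=0,\dots,M-1$}{
Let $\varphi^{k+1}_s(\xi):=k+1$ for $\xi\geq t$, and $\varphi^{k+1}_s(\xi):=0$ for $\xi<t$\;
For each $v\neq s$, with $I_v$ computed from $\varphi^k$, let
$\varphi^{k+1}_v(\xi):=\varphi^k_v(\xi)+\big\lfloor (Kd_v-I_v(\xi))/\nu\big\rfloor$\;\label{line:update}
}
Return $y_v:=\min\{\xi:\varphi^M_v(\xi)\geq M/2\}$ for each $v\in V$\;
\caption{Computes a balanced vector from one of its coordinates.}\label{alg}
\end{algorithm}

\begin{theorem}\label{th:alg}
Algorithm~\ref{alg} returns the balanced vector with $y_s=t$, and can be run in $O(\nu^{12}\log\nu)$ operations. The only operations on levels are comparisons and applications of the maps $g_e$ and $g_e^{-1}$. Every level it handles is obtained from $t$ by at most $M$ such applications.
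\end{theorem}

The proof rests on two lemmas. The first says that the scores stay simple and nearly conserve current. By a \emph{step function} we mean a piece-wise constant function with finitely many jumps.

\begin{lemma}\label{lm:stable}
For each $k$, every $\varphi^k_v$ is a non-decreasing, right-continuous step function with values in $\{0,\dots,k\}$. The currents of $\varphi^k$ satisfy $|I_v(\xi)-Kd_v|\leq2\nu$ for all $v\neq s$ and all $\xi$.
\end{lemma}

\begin{proof}
Continue the iteration for all $k\geq 0$. Line~\ref{line:update} sets $\varphi^{k+1}_v(\xi)$ to the floor of
\[\varphi^k_v(\xi)+(Kd_v-I_v(\xi))/\nu .\]
This expression depends on $\varphi^k_v(\xi)$ and on the scores of the neighbors of $v$ at the corresponding levels. It is non-decreasing in each neighbor's score. It is also non-decreasing in $\varphi^k_v(\xi)$, because $I_v(\xi)$ is a sum of at most $\nu$ terms, each with slope at most one in that variable. Since the maps $g_e$ are increasing and continuous, the update preserves non-decreasing, right-continuous, integer step functions.

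The update also sends zero scores to zero, and adding one to all scores adds one to its result. We have $\varphi^0\leq\varphi^1\leq\varphi^0+1$, and the anchor's score satisfies the analogous inequalities in every round. By monotonicity and induction,
\[\varphi^k\leq\varphi^{k+1}\leq\varphi^k+1\qquad\text{for all }k.\]
Hence $0\leq\varphi^k\leq k$. Also, the floor in line~\ref{line:update} is always $0$ or $1$, so $0\leq Kd_v-I_v(\xi)<2\nu$.
\end{proof}

The second lemma is the heart of the argument. It says that scores which nearly conserve current must do almost all of their rising exactly at the balanced vector. We write $h(\xi-)$ and $h(\xi+)$ for one-sided limits.

\begin{lemma}[Jump lemma]\label{lm:jump}
Let $y$ be balanced. Let $\varphi_v:\R\to[0,M]$, $v\in V$, be non-decreasing step functions with $\varphi_s(y_s-)=0$ and $\varphi_s(y_s+)=M$. Suppose that $|I_v(\xi)-Kd_v|\leq2\nu$ for all $v\neq s$ and all $\xi$. Then, for every $v\in V$,
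\[\varphi_v(y_v+)\geq M-20\nu^5\qquad\text{and}\qquad\varphi_v(y_v-)\leq20\nu^5 .\]
\end{lemma}

\begin{proof}
In the mirror network, the scores $\xi\mapsto M-\varphi_v(-\xi)$ produce the same pressures on the reversed arcs, and they satisfy the hypotheses for $-y$. So it suffices to prove the first inequality.

Let $D_v:=M-\varphi_v(y_v+)\geq0$ and $D:=\max_vD_v$. For an arc $e=(v,w)$, let $\delta_e:=D_v-D_w$. Since the demands are integers, there is an integer flow $x$ that uses only arcs tight at $y$. Let $T$ be its support. Each connected component $X$ of $(V,T)$ has $d(X)=0$, so $T$ connects all nodes. As $D_s=0$,
\begin{equation}\label{eq:connect}
D\leq\sum_{e\in T}|\delta_e| .
\end{equation}

Adjoin a level $\infty$ at which every score jumps to $M$. That is, set $g_e(\infty):=\infty$, $\varphi_v(\infty+):=M$, and accordingly $z_e(\infty+):=Kx_e^0$. Write $\Delta h(\xi):=h(\xi+)-h(\xi-)$. All sums over $\xi$ below include $\xi=\infty$ and have finitely many non-zero terms. In particular, $\sum_{\xi>y_v}\Delta\varphi_v(\xi)=D_v$. We estimate
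\[S:=\sum_{v\in V}\ \sum_{\xi>y_v}I_v(\xi-)\,\Delta\varphi_v(\xi)\]
in two ways.

\smallskip
\textbf{Step 1: summing by nodes.} All jumps $\Delta\varphi_v(\xi)$ are non-negative, and the anchor has none above $y_s$. The hypothesis on currents gives $S\geq\sum_v(Kd_v-2\nu)D_v$. Since $x$ is a flow, $\sum_vd_vD_v=-\sum_{e\in T}x_e\delta_e$. Using $2\nu^2=K/2$, we get
\begin{equation}\label{eq:lower}
S\geq-K\sum_{e\in T}x_e\delta_e-\frac K2D .
\end{equation}

\smallskip
\textbf{Step 2: summing by arcs.} Let $e=(v,w)$ and $c_e:=g_e^{-1}(y_w)$. Feasibility of $y$ gives $c_e\geq y_v$. The contribution of $e$ to $S$ is
\[S_e=\sum_{\xi>c_e}z_e(\xi-)^+\,\Delta\varphi_w(g_e(\xi))-\sum_{\xi>y_v}z_e(\xi-)^+\,\Delta\varphi_v(\xi).\]
The terms of the second sum are non-negative, so omitting those with $\xi\leq c_e$ can only increase the right side. The function $G(z):=(z^+)^2/2$ is convex with derivative $z^+$. Therefore
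\[S_e\leq\sum_{\xi>c_e}z_e(\xi-)^+\,\Delta z_e(\xi)\leq\sum_{\xi>c_e}\big[G(z_e(\xi+))-G(z_e(\xi-))\big]=G(Kx^0_e)-G(z_e(c_e+)).\]

For $e\notin T$ we use only $G(z_e(c_e+))\geq0$. For $e\in T$, tightness gives $c_e=y_v$, so $z_e(c_e+)=Kx_e^0+\delta_e$. Now $G(z)\geq pz-p^2/2$ for every $p\geq0$. Take $p:=K(x_e+\operatorname{sign}\delta_e)$, which lies in $[0,2Kx_e]$ because $x_e\geq1$. Then
\[G(z_e(c_e+))\geq p\,\delta_e-p^2/2\geq Kx_e\delta_e+K|\delta_e|-2K^2x_e^2 .\]
Summing over arcs, and applying condition (iii) to both $x^0$ and $x$,
\begin{equation}\label{eq:upper}
S\leq\frac52K^2\nu^3-K\sum_{e\in T}x_e\delta_e-K\sum_{e\in T}|\delta_e| .
\end{equation}

\smallskip
\textbf{Step 3: conclusion.} Combining (\ref{eq:connect}), (\ref{eq:lower}), and (\ref{eq:upper}) gives $KD\leq\frac52K^2\nu^3+\frac K2D$. Thus $D\leq5K\nu^3=20\nu^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
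Let $y$ be the balanced vector with $y_s=t$, which exists by Lemma~\ref{lm:chain}(c). By Lemmas~\ref{lm:stable} and~\ref{lm:jump},
\[\varphi^M_v(y_v-)\leq20\nu^5<M/2<M-20\nu^5\leq\varphi^M_v(y_v)\qquad\text{for all }v.\]
Hence the algorithm returns $y$.

By Lemma~\ref{lm:stable}, each score has at most $M$ jumps. We store it as a sorted list of jump points and integer values. To update node $v$, carry the jump points of its neighbors to $v$ through the maps $g_e$ or $g_e^{-1}$, and sort them together with those of $v$. The new score is constant between consecutive points of this list, which has length $O(\nu M)$. Sweep the list while maintaining $I_v$, and retain only the points at which the new score actually jumps. In the sweep, a jump of a neighbor changes one pressure, and a jump of $v$ changes at most $\nu$.

This takes $O(\nu M\log\nu)$ operations per node and round, and $O(\nu^2M^2\log\nu)$ in all. Each round applies at most one further map to any stored level.
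\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Consider the network of the given problem. By Lemma~\ref{lm:chain}, the balanced vectors form a family $y(t)$, indexed by $t=y_o\in\R$, in which each coordinate is an increasing bijection of $\R$. In particular each coordinate is continuous in $t$. The total rent $-\sum_{a\in A}y_a(t)$ is therefore a decreasing bijection of $\R$. Let $t^*$ be the point at which it equals $m$, and put $r^*_a:=-y_a(t^*)$.

By Lemma~\ref{lm:opt}, $y(t^*)$ is envy-free. Any envy-free allocation with an equally good or better value has rents that are all at most, or all at least, those of $r^*$. If its total is $m$, its rents equal $r^*$, and then so do its levels. Thus $y(t^*)$ is optimal and $r^*$ is the only optimal rent vector. Once a balanced vector is known, an assignment is obtained as a perfect matching of tight room--agent arcs.

\smallskip
\textbf{Part 1.} Run Algorithm~\ref{alg} with anchor $o$ and level $t$. The claims follow from Lemma~\ref{lm:opt}, Theorem~\ref{th:alg}, and the preceding paragraph.

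\smallskip
\textbf{Part 2.} A map or its inverse is evaluated by binary search over its pieces, so one run costs $O(n^{12}\log(nP))$ operations. A run with anchor $o$ and level $\tau$ tells us whether $\tau<t^*$, $\tau=t^*$, or $\tau>t^*$, by comparing the resulting total rent with $m$.

Following \cite{Megiddo}, we simulate the run at the unknown level $t^*$, storing each level in the form $\alpha t^*+\beta$ with $\alpha>0$. A comparison of such a level with another one, or with a breakpoint, either does not depend on $t^*$ or amounts to comparing $t^*$ with a known rational $\tau$. In the second case we decide it by one run at $\tau$. After the relevant piece has been identified, applying a map preserves the stored form. The simulation ends with expressions $y_a(t^*)=\alpha_at^*+\beta_a$, $\alpha_a>0$. The equation $\sum_a(\alpha_at^*+\beta_a)=-m$ then determines $t^*$.

The cost is at most of the order of the square of the cost of one run. Each pair $(\alpha,\beta)$ comes from composing at most $M$ input pieces or their inverses, so it has polynomial length. The same is then true of each $\tau$ and of the numbers in the run at $\tau$.

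\smallskip
\textbf{Part 3.} A run with anchor $a\in A$ and level $-c$ returns the balanced vector in which room $a$ has rent $c$. By Lemma~\ref{lm:chain}(b), its total rent is below, equal to, or above $m$ according as $c$ is below, equal to, or above $r^*_a$. For each room, test $c=\pm B$ and bisect until $r^*_a$ lies between two tested values at distance at most $\varepsilon$. This takes $O(n\log(B/\varepsilon))$ runs in all.

The computed rent vectors are totally ordered. Let $\underline r$ be the largest with total at most $m$, and let $\overline r$ be the smallest with total at least $m$. These have the required properties.\qed

\section{Discussion}

\textbf{Precision.} With general utilities, meeting a prescribed total rent involves finding the root of a monotone function. Part~3 therefore cannot be made exact, and its dependence on $\varepsilon$ is optimal. This proposition and the next are proved in the Appendix.

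\begin{proposition}\label{pr:query}
Even for $n=2$, a deterministic algorithm that finds $r^*$ to within $\varepsilon$ whenever $\|r^*\|_\infty\leq B$ needs at least $\log_4(B/\varepsilon)$ oracle calls in the worst case.
\end{proposition}

\textbf{Other objectives.} For quasi-linear preferences, any linear function of the utilities can be optimized over the envy-free set \cite{Gal}. Velez notes that his theorem gives up this generality. The loss is unavoidable, even with a single penalty rate.

\begin{proposition}\label{pr:hard}
Maximizing the sum of utilities over the envy-free allocations with a given total rent is NP-hard for soft budget utilities with $\rho_i=1$ for all $i$.
\end{proposition}

\textbf{Running time.} Our exponents are large, and we do not claim that they are optimal. With few distinct slopes the algorithm of \cite{Velez} may well be faster in practice. Finding the best exponent for general preferences remains open.

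\section{Appendix}

\begin{proof}[Proof of existence in Lemma~\ref{lm:chain}(c)]
Choose $|t|<L_0<\dots<L_\nu$ such that every $g_e$ and $g_e^{-1}$ maps $[-L_q,L_q]$ into $(-L_{q+1},L_{q+1})$ for each $q<\nu$. By Kakutani's theorem there are $x\in[0,\nu^3]^E$ and $y\in[-L_\nu,L_\nu]^V$, with $y_s=t$, such that:
\begin{itemize}
\item for each $e=(v,w)$, $x_e=\nu^3$ if $y_w<g_e(y_v)$, and $x_e=0$ if $y_w>g_e(y_v)$;
\item for each $v\neq s$, $y_v=L_\nu$ if the net inflow of $x$ at $v$ exceeds $d_v$, and $y_v=-L_\nu$ if it is less than $d_v$.
\end{itemize}

Suppose that some coordinate of $y$ equals $L_\nu$. At most $\nu-2$ coordinates lie in $(L_0,L_{\nu-1}]$, so for some $q\leq\nu-2$ none lies in $(L_q,L_{q+1}]$. The set $X:=\{v:y_v>L_{q+1}\}$ is non-empty and excludes $s$. By the second condition, the net inflow of $x$ into $X$ is at least $d(X)$.

By the choice of the $L_q$ and the first condition, $x_e=\nu^3>x_e^0$ on arcs leaving $X$, and $x_e=0\leq x_e^0$ on arcs entering $X$. So the net inflow of $x$ into $X$ is at most that of $x^0$, which is $d(X)$. Equality would force $x^0$ to vanish on all these arcs, and hence $d(X)=0$, contrary to admissibility. Thus no coordinate equals $L_\nu$. By the mirror argument none equals $-L_\nu$.

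It follows that the net inflow equals $d_v$ at every $v\neq s$, and hence also at $s$. So $x$ is a flow, and condition (iii) gives $x_e<\nu^3$ for all $e$. The first condition now shows that $y$ is feasible and that $x$ uses only tight arcs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:path}]
We use a theorem of Carstensen \cite{Carstensen}; see also \cite[Theorem 1]{GR}. There are acyclic digraphs on $q$ vertices, with arc lengths $\alpha_e+\tau\beta_e$, in which the distance from a source to a sink is a function of $\tau$ with $q^{\Omega(\log q)}$ linear pieces.

Choose one value of $\tau$ in the interior of each piece. No path is shortest at two chosen values. After an affine change of parameter, all chosen values lie in $(0,1)$. We may assume that no arc enters the source or leaves the sink. We may also assume $\beta_e\geq0$: add to each $\beta_e$ a large multiple of the number of positions by which $e$ advances in a topological order, which changes all source--sink paths equally.

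Create an agent for each arc and for each vertex other than the sink. Create a \emph{low} room for each arc and a \emph{high} room for each vertex other than the source. Then $n\leq q^2$. Let $H_a:=1$ for high rooms and $H_a:=0$ for low rooms. Let $\beta_i:=\beta_e$ for the agent of arc $e$, and $\beta_i:=0$ for vertex agents. Define costs $c_{ia}:=\alpha_{ia}+\tau\beta_iH_a$ as follows. We put $\alpha_{ia}:=0$ if $a$ is the room of $i$'s own arc or vertex, or if $i$ is a vertex and $a$ is an arc leaving it. We put $\alpha_{ia}:=\alpha_e$ if $i$ is the arc $e$ and $a$ is its head. All other $\alpha_{ia}$ equal a large constant. By acyclicity, the assignments that avoid this constant correspond to source--sink paths, and cost equals length. So no assignment has minimum cost at two chosen values of $\tau$.

For small $\eta>0$, give all agents the budget $b:=1/\eta$, and let $\rho_i:=\eta\beta_i$ and $v^i_a:=-\alpha_{ia}+bH_a$. For a chosen $\tau$, take the total rent $\sum_ab(\tau+H_a)$, and write $r_a=b(\tau+H_a)+\zeta_a$ with $\sum_a\zeta_a=0$. Then
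\[u_i(r_a,a)+b\tau=-c_{ia}-\zeta_a-\eta\,\theta_{ia}(\zeta_a),\]
where $\theta_{ia}$ is non-decreasing and $|\theta_{ia}(\zeta)|\leq\beta_i|\zeta|$.

Let $(r,\sigma)$ be envy-free. The occupant of a room with the largest $\zeta_a$ does not envy a room with the smallest. This gives $\max_a\zeta_a-\min_a\zeta_a\leq2\max_{i,a}|c_{ia}|$, a bound independent of $\eta$. Summing the no-envy inequalities along any assignment $\mu$ now yields $\sum_ic_{i\sigma(i)}\leq\sum_ic_{i\mu(i)}+O(\eta)$. For small $\eta$, therefore, $\sigma$ has minimum cost at $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:query}]
Let $m=0$ and let each $f_v$ be the identity. Give both agents the utilities $u_i(x,1)=-x$ and $u_i(x,2)=-h(x)$, for an increasing bijection $h$. An allocation is envy-free if and only if $h(r_2)=-r_2$.

An adversary maintains an interval $[\alpha,\beta]$ such that $h(\alpha)=-\beta$, $h(\beta)=-\alpha$, and $h$ is fixed only outside $(\alpha,\beta)$. Initially the interval is $[-B,B]$, with $h$ the identity outside it. When asked for $h(x)$ or $h^{-1}(-x)$, the adversary picks $[\alpha',\beta']\subset(\alpha,\beta)$ that avoids $x$ and has a quarter of the length. It sets $h(\alpha')=-\beta'$ and $h(\beta')=-\alpha'$, and interpolates linearly on $[\alpha,\alpha']$ and $[\beta',\beta]$. This determines the answer. After $k$ queries, $r^*_2$ can still be any point of an open interval of length $2B/4^k$.
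\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:hard}]
We reduce from Subset Sum, with positive integers $w_1,\dots,w_q$ and a target $0<W\leq\Omega:=\sum_jw_j$. For each $j$ create agents $j,j'$ and rooms $a_j,a'_j$. Agent $j$ has budget $0$ and value $0$ for $a_j$. Agent $j'$ has budget $w_j$, value $0$ for $a_j'$, and value $2w_j$ for $a_j$. All other values are $-10\Omega$, and $m:=5W-2\Omega$. We show that some envy-free allocation has total utility at least $-m-2W$ if and only if some subset sums to $W$.

Let $\sigma$ assign $a_j$ to $j$ and $a'_j$ to $j'$. Any other assignment uses a value $-10\Omega$, so its total utility is at most $-m-8\Omega<-m-2W$. Under $\sigma$, let $x_j$ and $x'_j$ be the rents of $a_j$ and $a'_j$. Total utility is $-m-\sum_j\pi_j$, where $\pi_j:=x_j^++(x'_j-w_j)^+$. Put $s_j:=x_j+x'_j+2w_j$, so that $\sum_js_j=5W$.

If $j'$ does not envy $j$, then $x'_j\leq x_j+(x_j-w_j)^+-2w_j$. For $x_j\leq2w_j$ this gives
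\[s_j\leq2x_j+(x_j-w_j)^+\leq\tfrac52x_j^+\leq\tfrac52\pi_j ,\]
and the middle inequality is strict unless $x_j\in\{0,2w_j\}$. For $x_j>2w_j$ we have directly $s_j<\frac52x_j+(x'_j-w_j)^+\leq\frac52\pi_j$. Hence $\sum_j\pi_j\geq2W$. Equality requires $s_j\in\{0,5w_j\}$ for all $j$, in which case some subset sums to $W$.

Conversely, given such a subset, let $(x_j,x'_j):=(2w_j,w_j)$ for its members and $(x_j,x'_j):=(0,-2w_j)$ for the other $j$. The rents add up to $m$, and $\sum_j\pi_j=2W$. Each $j'$ is indifferent between $a_j$ and $a'_j$. Every agent has utility at least $-4\Omega$, while a room of value $-10\Omega$ gives her at most $-8\Omega$. So the allocation is envy-free.
\end{proof}

\end{document}
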